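\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\Lim}{\mathit{Lim}(\omega_1)}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MAC}{\mathrm{MA}(\mathit{countable})}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\title{\bf Clubs side by side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchino, Shelah and Soukup used an iteration of inaccessible length to
obtain a model of $\neg\CH$ and Martin's axiom for countable partial
orderings in which the club principle holds on every stationary set of
countable limit ordinals. We give a short proof that their pseudo
product of Cohen forcing already produces such a model, over any model
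of $\CH$. No iteration and no large cardinal is needed, and the
continuum can be arbitrarily large. This also solves the problem with
which their paper ends.
\end{abstract}

{\footnotesize\it
\centerline{Keywords: club principle, pseudo product, weak Martin's axiom.}
\centerline{2020 Mathematics Subject Classification: 03E35, 03E05.}}

\section{A club for every stationary set}

This paper is about a weakening of $\Diamond$ due to Ostaszewski
\cite{Ost}, and about making it hold on all stationary sets at once
while $\CH$ fails. We first recall the two principles involved.

Let $\Lim$ be the set of nonzero countable limit ordinals. A
\emph{ladder on} $\gamma\in\Lim$ is a cofinal subset of $\gamma$ of
order type $\omega$. Let $E\subseteq\Lim$ be stationary.
\begin{description}
\item[$\clubsuit(E)$:] \emph{One can choose a ladder $x_\gamma$ on each
$\gamma\in E$ so that every uncountable subset of $\omega_1$ includes
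some $x_\gamma$.}
\item[$\MAC$:] \emph{Given a countable partial ordering and fewer than
$2^{\aleph_0}$ of its dense subsets, some filter meets them all.}
\end{description}
As usual $\clubsuit$ means $\clubsuit(\Lim)$.

In the presence of $\CH$, $\clubsuit$ is equivalent to $\Diamond$
(Devlin, see \cite{Ost}). Shelah \cite{Sh} showed that $\clubsuit$ is
consistent with $\neg\CH$, and Juh\'asz and Baumgartner showed that
$\MAC$ can be added; see \cite[\S1]{FSS} for this history. Fuchino,
Shelah and Soukup \cite{FSS} introduced the pseudo product and proved
that the pseudo product of uncountably many Cohen forcings forces
$\clubsuit(E)$ for each stationary $E$ \emph{of the ground model}
\cite[Lemma 3.9]{FSS}. To deal with new stationary sets they developed
the CS$^*$-iteration. Their main result \cite[Theorem 5.6]{FSS} is that
\begin{equation}\label{goal}
\neg\CH\ +\ \MAC\ +\
\text{``$\clubsuit(E)$ for all stationary $E\subseteq\Lim$''}
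\end{equation}
is consistent relative to an inaccessible cardinal. Their model
satisfies $2^{\aleph_0}=\aleph_2$. They raise the question whether the
inaccessible is needed, and ask in \cite[Problem 5.7]{FSS} whether
(\ref{goal}) is consistent with $2^{\aleph_0}>\aleph_2$.

Both constructions have since been applied to other guessing
principles. For the iteration, see Chen \cite{Chen} and Carvalho,
Fernandes and Junqueira \cite{CFJ}; in \cite{CFJ} its length is not
required to be inaccessible. Garti and Shelah \cite[\S2]{GS}, using a
result of Primavesi \cite{Pr}, showed that the pseudo product preserves
superclub sequences of the ground model. We are not aware of an earlier
proof of (\ref{goal}) by a product.

We show that the pseudo product itself forces (\ref{goal}), with any
prescribed value $\kappa=\kappa^{\aleph_0}\geq\aleph_2$ of the continuum
(Theorem \ref{main}). A new stationary set lies in an intermediate model
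$W$ generated by $\aleph_1$ coordinates. The obstacle is that the other
coordinates form the pseudo product of $V$, not that of $W$, so a
sequence of conditions built in $W$ need not have limits. Lemma
\ref{key} overcomes this by building the sequence in $V$ and correcting
it afterwards, in $W$, at finitely many coordinates. The same lemma
shows that $\aleph_1$ is preserved. Thus the theory of CS$^*$-iterations,
the verification of Axiom A and the analysis of quotients in
\cite[\S\S4--5]{FSS} can all be dispensed with.

Several ingredients come from \cite{FSS}: the forcing, the use of
Fodor's lemma on horizontal sequences (Lemma 2.2 there), diagonalization
over finite changes (Lemmas 2.7 and 5.2), and the naming of ladders by
antichains (Lemma 3.9). The case $W=V$ of Lemma \ref{key} is implicit in
\cite{FSS}, and is essentially \cite[Proposition 5.1.4]{Pr} as quoted in
\cite{GS}. What we add is the case $W\neq V$. Everything needed is proved
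below from textbook facts \cite{Ku}.

\section{Pseudo product of Cohen forcing}

Let $C=\Fn(\omega,2)\setminus\{\emptyset\}$ be the countable set of
nontrivial Cohen conditions. For a set $X$, let $P_X$ consist of the
countable partial functions from $X$ to $C$, ordered by
\[
q\leq p\quad\Leftrightarrow\quad
\begin{array}[t]{@{}l}
\dom(q)\supseteq\dom(p),\ \ q(i)\supseteq p(i)\text{ for all }i\in\dom(p),\\
\text{and }q(i)=p(i)\text{ for all but finitely many }i\in\dom(p).
\end{array}
\]
This is the partial ordering $\Pi^*_X\Fn(\omega,2)$ of \cite{FSS}.
Throughout, $P_X$ and $\omega_1$ are those of the ground model $V$. A
subset of $P_X$ is \emph{open} if it is closed downwards.

If $q\supseteq p$, then $q\leq p$, and we call $q$ a \emph{horizontal
extension} of $p$. The union of a countable $\subseteq$-chain of
conditions is a condition. A \emph{horizontal sequence} is a sequence
$(p_\alpha)_{\alpha<\omega_1}$ of conditions which is weakly increasing
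under $\subseteq$ and satisfies
$p_\gamma=\bigcup_{\alpha<\gamma}p_\alpha$ at limits $\gamma$. For
$p,t\in P_X$, the result of overwriting $p$ by $t$ is
\[
p^t=t\cup\bigl(p\restr(\dom(p)\setminus\dom(t))\bigr).
\]
If $(p_\alpha)_{\alpha<\omega_1}$ is a horizontal sequence, then so is
$(p_\alpha^t)_{\alpha<\omega_1}$.

\begin{Lemma}\label{basic}
{\rm a)} If $Y\subseteq X$, then $P_X\cong P_Y\times P_{X\setminus Y}$.

{\rm b)} Under $\CH$, $P_X$ has the $\aleph_2$-cc.
\end{Lemma}

\begin{proof}
a): Send $p$ to $(p\restr Y,\,p\restr(X\setminus Y))$.

b): By $\CH$ and the $\Delta$-system lemma, among any $\aleph_2$
conditions there are $\aleph_2$ whose domains form a $\Delta$-system.
There are at most $\aleph_1$ functions from its root to $C$, so two of
these conditions agree on the root. Their union extends both.
\end{proof}

The next lemma is a diagonalization carried out in $V$.

\begin{Lemma}\label{diag}
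Let $p\in P_X$ and let $U_\eta$, $\eta<\omega_1$, be open subsets of
$P_X$. There is a horizontal sequence $(r_\alpha)_{\alpha<\omega_1}$
with $r_0=p$ such that, for all $\eta<\omega_1$ and all finite
$t\in P_X$ with $\dom(t)\subseteq\bigcup_{\alpha<\omega_1}\dom(r_\alpha)$:
\begin{itemize}
\item[$(*)$] if every $r_\alpha^t$ has a horizontal extension in
$U_\eta$, then some $r_\alpha^t$ belongs to $U_\eta$.
\end{itemize}
\end{Lemma}

\begin{proof}
To \emph{treat} a pair $(\eta,t)$ at a condition $r$ means the following.
If there is $q\in U_\eta$ with $q\supseteq r^t$, choose one and pass from
$r$ to $r'=q^r$. Then $r'\supseteq r$ and $(r')^t=q\in U_\eta$. If there
is no such $q$, keep $r$.

Put $r_0=p$ and take unions at limits. Given $r_\alpha$, there are only
countably many pairs $(\eta,t)$ with $\eta\leq\alpha$, $t$ finite and
$\dom(t)\subseteq\dom(r_\alpha)$. Starting from $r_\alpha$, treat them
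one after another in $\omega$ steps, and let $r_{\alpha+1}$ be the union
of the conditions obtained.

Any pair $(\eta,t)$ as in the statement is treated at some $r$ with
$r_\alpha\subseteq r\subseteq r_{\alpha+1}$. If $r_{\alpha+1}^t$ has a
horizontal extension in $U_\eta$, then so does $r^t$. Hence
$r_{\alpha+1}^t\supseteq(r')^t\in U_\eta$, and $r_{\alpha+1}^t\in U_\eta$
because $U_\eta$ is open.
\end{proof}

Horizontal sequences from $V$ can meet dense sets which appear only in a
small extension of $V$:

\begin{Lemma}\label{key}
Let $R\in V$ be a partial ordering of size at most $\aleph_1$, let $H$ be
$R$-generic over $V$, and suppose that $\omega_1$ is uncountable in
$W=V[H]$. Let $p\in P_X$, and let $(D_\beta)_{\beta<\omega_1}\in W$ be a
$\subseteq$-decreasing sequence of open subsets of $P_X$, each dense
below $p$. Then there is a horizontal sequence
$(p_\alpha)_{\alpha<\omega_1}\in V$ with $p_0\leq p$ which has a term in
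every $D_\beta$.
\end{Lemma}

\begin{proof}
Fix in $V$ a sequence of $R$-names $\dot D_\beta$ for the sets $D_\beta$.
Passing to names for downward closures, we may assume that $R$ forces
each $\dot D_\beta$ to be an open subset of $P_X$. For $s\in R$ and
$\beta<\omega_1$ let
\[
U_{s,\beta}=\{\,q\in P_X:\ s'\Vdash_R q\in\dot D_\beta
\text{ for some }s'\leq s\,\}.
\]
These are at most $\aleph_1$ open sets. Apply Lemma \ref{diag} in $V$ to
them and to $p$, obtaining $(r_\alpha)_{\alpha<\omega_1}$.

Now work in $W$. For each $\alpha$ choose $q_\alpha\in D_\alpha$ with
$q_\alpha\leq r_\alpha$, and let $t_\alpha$ be the restriction of
$q_\alpha$ to the finite set
$\{i\in\dom(r_\alpha):q_\alpha(i)\neq r_\alpha(i)\}$. Then
$r_\alpha^{t_\alpha}\subseteq q_\alpha$. If $\alpha$ is a limit, then
$\dom(t_\alpha)\subseteq\dom(r_\delta)$ for some $\delta<\alpha$. By
Fodor's lemma, one $\delta$ serves for uncountably many $\alpha$. There
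are only countably many finite partial functions from $\dom(r_\delta)$ to
$C$. So there is a $t$ for which $S=\{\alpha:t_\alpha=t\}$ is
uncountable.

Let $p_\alpha=r_\alpha^t$ for all $\alpha<\omega_1$. Since $t$ is finite,
this horizontal sequence lies in $V$. Since $t$ is a finite part of a
condition below $p$, we have $p_0=p^t\leq p$. Moreover,
\begin{itemize}
\item[$(**)$] every $p_\alpha$ has a horizontal extension in every
$D_\beta$.
\end{itemize}
Indeed, if $\varepsilon\in S$ is above $\alpha$ and $\beta$, then
$p_\alpha\subseteq p_\varepsilon\subseteq q_\varepsilon\in
D_\varepsilon\subseteq D_\beta$.

Suppose that for some $\beta$ no $p_\alpha$ belongs to $D_\beta$. Some
$s\in H$ forces that $\dot D_\beta$ contains no term of the ground model
sequence $(p_\alpha)_{\alpha<\omega_1}$. Then no $p_\alpha$ belongs to
$U_{s,\beta}$. On the other hand, $s\in H$ implies
$D_\beta\subseteq U_{s,\beta}$. So by $(**)$ every $p_\alpha$ has a
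horizontal extension in $U_{s,\beta}$. This contradicts $(*)$.
\end{proof}

\begin{Cor}\label{cards}
$P_X$ preserves $\aleph_1$. Under $\CH$ it preserves all cardinals.
\end{Cor}

\begin{proof}
Suppose that $p$ forces $\dot f$ to map $\omega$ onto $\omega_1$. Let
$D_\beta$ be the set of $q$ such that $q\Vdash\dot f(n)=\xi$ for some
$n\in\omega$ and some $\xi\in[\beta,\omega_1)$. Apply Lemma \ref{key}
with $R$ trivial. The resulting conditions $p_\alpha\leq p$ force
uncountably many ordinals to be values of $\dot f$, so they force two
different values for some $\dot f(n)$. This is impossible, as they are
pairwise comparable. The second assertion now follows from Lemma
\ref{basic}\,b).
\end{proof}

If $G$ is $P_X$-generic over $V$ and $Y\subseteq X$ is in $V$, we write
$G_Y=G\cap P_Y$. By Lemma \ref{basic}\,a), $G_Y$ is $P_Y$-generic over
$V$, $G_{X\setminus Y}$ is $P_{X\setminus Y}$-generic over $V[G_Y]$, and
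$V[G]=V[G_Y][G_{X\setminus Y}]$.

\begin{Lemma}[$\CH$]\label{names}
Let $X$ be infinite and let $G$ be $P_X$-generic over $V$.

{\rm a)} If $\mu\geq\aleph_1$ is a cardinal and $A\subseteq\mu$ is in
$V[G]$, then $A\in V[G_Y]$ for some $Y\subseteq X$ in $V$ with
$|Y|\leq\mu$.

{\rm b)} In $V[G]$ we have $2^{\aleph_0}\leq(|X|^{\aleph_0})^V$.
\end{Lemma}

\begin{proof}
a): By the $\aleph_2$-cc, a nice name for $A$ involves at most $\mu$
conditions. Let $Y$ be the union of their domains.

b): Let $a\subseteq\omega$ be in $V[G]$. A nice name for $a$ gives a set
$N\subseteq\omega\times P_X$ in $V$ of size at most $\aleph_1$ with
$a=\{n:(n,p)\in N\text{ for some }p\in G\}$. Enumerate $N$ in $V$ in
order type at most $\omega_1$. As $\aleph_1$ is preserved, some countable
initial segment of the enumeration contains a witness $(n,p)$ for every
$n\in a$. Thus $a$ is determined by $G$ and a member of
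$([\omega\times P_X]^{\leq\aleph_0})^V$, and this set has size
$(|X|^{\aleph_0})^V$.
\end{proof}

\section{Consistency results}

\begin{Prop}[$\CH$]\label{club}
Let $\kappa\geq\aleph_2$ be a cardinal and let $G$ be $P_\kappa$-generic
over $V$. In $V[G]$, $\clubsuit(E)$ holds for every stationary
$E\subseteq\Lim$.
\end{Prop}

\begin{proof}
Let $E\in V[G]$ be stationary. By Lemma \ref{names}\,a), $E$ lies in
$W=V[G_Y]$ for some $Y$ of size $\aleph_1$. The set $E$ is also
stationary in $W$, and $W$ satisfies $\CH$ by Lemma \ref{names}\,b).
Since $|P_Y|=\aleph_1$ and $\aleph_1$ is preserved, Lemma \ref{key}
applies to $W$. The model $V[G]$ is an extension of $W$ by
$P=P_{\kappa\setminus Y}$. From now on we work in $W$, and $\Vdash$
refers to forcing with $P$ over $W$.

Fix a sequence $(B_\gamma)_{\gamma<\omega_1}\in V$ of pairwise disjoint,
countably infinite subsets of $\kappa\setminus Y$. The ground model
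functions from $B_\gamma$ to $\{\{(0,0)\},\{(0,1)\}\}$ form an antichain
of size $\aleph_1$ in $P$. By $\CH$ there are only $\aleph_1$ ladders on
each $\gamma\in E$. So we can assign to the ladders $x$ on $\gamma$
pairwise incompatible conditions $c_x\in P$ with domain $B_\gamma$, and
choose a name $\dot x_\gamma$ for a ladder on $\gamma$ such that
\[
c_x\Vdash\dot x_\gamma=x\qquad\text{for every ladder $x$ on $\gamma$.}
\]
We show that $(\dot x_\gamma)_{\gamma\in E}$ is forced to witness
$\clubsuit(E)$.

Suppose that $p$ forces $\dot A$ to be an unbounded subset of
$\omega_1$. The sets
\[
D_\beta=\{\,q\in P:\ q\Vdash\xi\in\dot A
\text{ for some }\xi\in[\beta,\omega_1)\,\}
\]
are open, dense below $p$, and decreasing in $\beta$. Let
$(p_\alpha)_{\alpha<\omega_1}\in V$ be given by Lemma \ref{key}. For each
$\beta<\omega_1$ choose countable ordinals $\alpha_\beta$ and
$\xi_\beta\geq\beta$ with $p_{\alpha_\beta}\Vdash\xi_\beta\in\dot A$.
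Each $\dom(p_\beta)$ meets only countably many $B_\delta$. Hence there
are club many $\gamma$ such that, for all $\beta<\gamma$,
\[
\alpha_\beta<\gamma,\qquad \xi_\beta<\gamma,\qquad
\dom(p_\beta)\cap B_\gamma=\emptyset.
\]
Take such a $\gamma$ in $E$. The set $\{\xi_\beta:\beta<\gamma\}$ is
cofinal in $\gamma$, so it includes a ladder $x$ on $\gamma$, and
$p_\gamma\Vdash x\subseteq\dot A$. By continuity, $\dom(p_\gamma)$ is
disjoint from $B_\gamma$. Therefore $p_\gamma\cup c_x$ is a condition in
$P$ below $p$, and it forces $\dot x_\gamma=x\subseteq\dot A$.
\end{proof}

It remains to compute the continuum and to check Martin's axiom.

\begin{Thm}\label{main}
Assume $\CH$, and let $\kappa\geq\aleph_2$ be a cardinal with
$\kappa^{\aleph_0}=\kappa$. Then $P_\kappa$ preserves cardinals and
forces
\[
2^{\aleph_0}=\kappa\ +\ \MAC\ +\
\text{``$\clubsuit(E)$ for all stationary $E\subseteq\Lim$''.}
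\]
\end{Thm}

\begin{proof}
Let $G$ be $P_\kappa$-generic over $V$. Cardinals are preserved by
Corollary \ref{cards}, and the last assertion is Proposition \ref{club}.

For $i<\kappa$ we have $P_{\{i\}}\cong\Fn(\omega,2)$. So $G_{\{i\}}$ gives
a real which is Cohen over $V[G_Y]$ whenever $i\notin Y$. In particular
these $\kappa$ reals are distinct. With Lemma \ref{names}\,b) this gives
$2^{\aleph_0}=\kappa$.

In $V[G]$, let $Q$ be a partial ordering on a subset of $\omega$, and let
$\mathcal D$ be a family of fewer than $\kappa$ dense subsets of $Q$. The
pair $(Q,\mathcal D)$ is coded by a subset of
$\mu=|\mathcal D|+\aleph_1<\kappa$. By Lemma \ref{names}\,a) it lies in
some $V[G_Y]$ with $|Y|<\kappa$, and $V[G]$ contains a Cohen real over
this model. Every countable atomless partial ordering, in particular
$Q\times\Fn(\omega,2)$, is forcing equivalent to Cohen forcing. Hence
$V[G]$ contains a $Q$-generic filter over $V[G_Y]$, and this filter meets
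every member of $\mathcal D$.
\end{proof}

\begin{Cor}
If $\ZFC$ is consistent, then so is $\ZFC$ together with
{\rm(\ref{goal})}. One may require in addition either
$2^{\aleph_0}=\aleph_2$ or $2^{\aleph_0}>\aleph_2$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{main} over $L$, with $\kappa=\aleph_2$ or
$\kappa=\aleph_3$.
\end{proof}

Thus \cite[Theorem 5.6]{FSS} holds without the inaccessible cardinal, and
\cite[Problem 5.7]{FSS} has a positive answer.

\end{document}
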